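\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Qs}{{\mathsf Q}}
\newcommand{\Ts}{{\mathsf T}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\pr}{\operatorname{pr}}
\begin{document}
\title{General solutions of the $T$-system on hooks, T-hooks and crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Tsuboi's Wronskian solution of the $T$-system for $U_q(\widehat{gl}(M|N))$ in three directions. First, we prove his conjecture that the Wronskian equals the tableau sum for every Young diagram, and give a Wronskian formula for every generalized Young diagram in a T-hook. Second, we prove that every solution on a hook or a T-hook is of Wronskian form, with no genericity assumption. Third, we find all solutions on crosses, which are domains with four arms of arbitrary widths and positions. They are given by two $\Qs$-systems glued by linear relations. Strips, T-hooks and crosses exhaust the convex domains with arms of finite width.
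\end{abstract}

\section{Introduction}
The eigenvalues of the fused transfer matrices of a $gl(M|N)$ spin chain obey the $T$-system
\begin{equation}\label{hir}
T_{a,s}^{[1]}T_{a,s}^{[-1]}=T_{a,s+1}T_{a,s-1}+T_{a+1,s}T_{a-1,s},\qquad (a,s)\in\Zb^2,
\end{equation}
where $f^{[k]}$ denotes a shift of the spectral parameter. The algebra enters through the set of $(a,s)$ at which $T_{a,s}\neq0$. On a strip, \eqref{hir} was solved by Wronskians (more precisely, Casoratians) of Baxter $\Qs$-functions in \cite{KLWZ}. The main theorem of Tsuboi's paper \cite{T09} gives a Wronskian solution on the $(M,N)$-hook; it deforms the character formula of Moens and Van der Jeugt \cite{MV}. This was extended to the T-hook of the AdS/CFT correspondence in \cite{GKLT} and to all T-hooks in \cite{T11}, and was put in Grassmannian form in \cite{KLV}. For the approach by B\"acklund transformations, see \cite{KSZ,Heg}.

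The above results concern rectangular Young diagrams. Conjecture 3.5 of \cite{T09} states that the Wronskian of any Young diagram equals the tableau sum from the analytic Bethe ansatz \cite{T97}. It is known for rectangles, and for $N=0$ by \cite{NNSY}; the general case is again stated as a conjecture in \cite[section 2]{T21}. For T-hooks, non-rectangular diagrams were left for future work in \cite{T11}. We prove the conjecture (Theorem \ref{th-conj}) from a determinant identity which holds on all T-hooks (Theorem \ref{th-cbr}).

Next we consider the converse of the main theorem of \cite{T09}. The Wronskian solution is described as the general, typical or generic one in \cite{GKLT,Leu,KLV}, and \cite[Appendix B.2.1]{GKLV14} states that every sufficiently smooth solution on the AdS/CFT T-hook has this form. Thus Theorem \ref{th-hook} is an expected statement. What we add is a proof for all T-hooks which assumes only that no $T_{a,s}$ in the domain vanishes identically.

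All these domains have a straight boundary line, from which the $T$-functions can be built up by determinants. A cross, the complement of four quadrants, has no such line. We find all solutions on every cross (Theorem \ref{th-cross}). For this we cut the cross along a diagonal into two halves of T-hooks. The idea of comparing solutions across a diagonal is used in \cite{GKLV11}, where the arms of a T-hook are compared with strips. A degenerate cross gives the $T$-system on a rectangle, for which a determinant solution is due to Volkov \cite{Vol}. We know of no earlier solution for general crosses.

In section 2, we classify the domains. In section 3, we define the determinants and treat arbitrary Young diagrams. In section 4, we give the general solutions. Section 5 contains some remarks. The proofs are in Appendices \ref{app-dom}--\ref{app-cross}.

\section{Boundary conditions for the $T$-system revisited}
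Our functions are elements of a field $K$ with an automorphism $f\mapsto f^{[1]}$. We put $\sigma f=f^{[2]}$. In section 4 and Appendices \ref{app-rec}, \ref{app-cross} we assume:
\begin{quote}
(H) For every $k$ and every $A\in GL_k(K)$ there is $\Phi\in GL_k(K)$ with $\sigma\Phi=A\Phi$.
\end{quote}
Equivalently, every bijective $\sigma^{\pm1}$-semilinear map of a finite dimensional space has a basis of fixed vectors. By Praagman's theorem \cite{Pra}, (H) holds for the meromorphic functions on $\mathbb C$ with $f^{[1]}(u)=f(u+1)$. A multiplicative spectral parameter is covered by $x=q^u$. Any $K$ can be enlarged to satisfy (H), by repeatedly adjoining matrices $\Phi,\Phi^{[1]}$ of indeterminates.

In terms of $\tau_{a,s}=T_{a,s}^{[a+s]}$, equation \eqref{hir} reads
\begin{equation}\label{tau}
\tau_{a,s}\,\sigma\tau_{a,s}=\tau_{a,s+1}\,\sigma\tau_{a,s-1}+\tau_{a+1,s}\,\sigma\tau_{a-1,s}.
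\end{equation}
It is preserved when $\tau_{a,s}$ is multiplied by a {\em gauge factor}
\begin{equation}\label{gauge}
g_1\cdot\sigma^a g_2\cdot\sigma^s g_3\cdot\sigma^{a+s}g_4,\qquad g_i\in K^\times .
\end{equation}
The corresponding gauge factor for $T_{a,s}$ is $g_1^{[-a-s]}g_2^{[a-s]}g_3^{[s-a]}g_4^{[a+s]}$. Equation \eqref{hir} and this class of factors are invariant under the symmetries of the square lattice.

A {\em solution on} $S\subset\Zb^2$ is a solution of \eqref{hir} on $\Zb^2$ such that $T_{a,s}$ is a non-zero element of $K$ exactly when $(a,s)\in S$. We call a non-empty set $S$ a {\em domain} if a point lies in $S$ exactly when its two horizontal neighbours, or its two vertical neighbours, lie in $S$. This is what \eqref{hir} requires when its two terms on the right do not cancel. Every domain carries a solution over a suitable field: take $T_{a,s},T_{a,s}^{[1]}$, $(a,s)\in S$, as indeterminates and define the shift by \eqref{hir}.

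A domain is {\em convex} if its rows and columns are intervals, and {\em thin} if it lies in the union of a horizontal and a vertical strip. An example is the T-hook
\begin{equation}
\Tb(M,r|N)=\{a\ge0\}\setminus\bigl(\{a>M,\ s>N-r\}\cup\{a>r,\ s<-r\}\bigr),
\end{equation}
where $M,r,N\in\Zb_{\ge0}$. It is related to $gl(M+r|N)$, and for $r=0$ it is the $(M,N)$-hook. A {\em cross} is the complement of four quadrants, one in each diagonal direction, no two of which overlap or touch (even diagonally).

\begin{proposition}\label{pr-dom}
Up to a symmetry of the lattice, a thin convex domain is a strip, a T-hook or a cross. Up to a symmetry of the lattice, every cross is $S_+\cup S_-$, where
\begin{align}
\begin{split}
S_+&=\{(a,s)\mid a+s\ge0,\ (a,s-d)\in\Tb(M,r|N)\},\\
S_-&=\{(a,s)\mid a+s\le0,\ (r-a,-r-s-d')\in\Tb(M',r|N')\},
\end{split}\label{cross}
\end{align}
all parameters are in $\Zb_{\ge0}$, $M+N+d\ge r$ and $M'+N'+d'\ge r$.
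\end{proposition}
This is proved in Appendix \ref{app-dom}. The widths of the four arms are $M,N,M',N'$.

\section{Wronskian-like formulae for arbitrary Young diagrams}
A {\em $\Qs$-datum of type} $(M,r|N)$ consists of an $r\times r$ matrix $z$ and sequences, indexed by $k\in\Zb$, of columns $X(k)\in K^M$, $\Psi(k)\in K^r$, rows $Y(k)\in K^N$, and matrices $Z(k)\in K^{M\times N}$, $\Xi(k)\in K^{r\times N}$, such that
\begin{equation}\label{QQ}
Z(k+1)=Z(k)+X(k)Y(k),\qquad \Xi(k+1)=z\,\Xi(k)+\Psi(k)Y(k).
\end{equation}
It is {\em covariant} if $\sigma z=z$ and $\sigma$ maps the $k$-th term of each sequence to the next one. Then $X,\Psi,Y$ are the $\Qs$-functions with one index, $Z,\Xi$ are those with two indices, and \eqref{QQ} are the fermionic $\Qs\Qs$-relations. The twist matrix $z$ may be singular; this is needed only for some crosses.

Put $\nu=M+r-N$. For $l\le R$, let $V_{l,R}=K^r\oplus K^M\oplus Ke_l\oplus\dots\oplus Ke_{R-1}$, with its basis in this order. For $j\in\Zb$ and $1\le f\le N$, define vectors of $V_{l,R}$ by
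\begin{gather}
\gamma_j=\begin{cases}z^{l-1-j}\Psi(j)&j<l,\\ e_j&l\le j<R,\\ X(j)&j\ge R,\end{cases}
\qquad \beta_j=\gamma_j-X(j),\\
\pi_f=\Xi_f(l)-Z_f(R)+\sum_{j=l}^{R-1}Y_f(j)e_j, \label{pi}
\end{gather}
where the subscript $f$ selects a column. We write $\pi$ for the list $\pi_1,\dots,\pi_N$. For a tuple of integers $J=(j_1,\dots,j_a)$, $a\ge0$, our Wronskian is
\begin{equation}\label{Delta}
\Delta_l(J)=\det[\pi,\gamma_{j_1},\dots,\gamma_{j_a},\beta_{l+a-\nu},\dots,\beta_{R-1}],\qquad R\ge\max(l,l+a-\nu).
\end{equation}
There are two {\em transition maps},
\begin{equation}\label{trans}
\begin{aligned}
&V_{l,R+1}\to V_{l,R}:&& e_R\mapsto X(R),\\
&V_{l,R}\to V_{l+1,R}:&& e_l\mapsto\Psi(l),\quad v\mapsto zv\quad(v\in K^r),
\end{aligned}
\end{equation}
which fix the other basis vectors. By \eqref{QQ}, they send $\gamma_j,\beta_j,\pi_f$ to the vectors with the same names. The first one has kernel $K\beta_R$, so \eqref{Delta} does not depend on $R$.

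Take the smallest $R$. If $a\le\nu$, the size of \eqref{Delta} is $M+r$. If $a>\nu$ and the $j_k$ are distinct, we expand along the unit columns and get
\begin{equation}\label{small}
\Delta_l(J)=\pm\det\begin{pmatrix}
\Xi(l)&(z^{l-1-j}\Psi(j))_{j\in J,\,j<l}&0\\
-Z(R)&0&(X(j))_{j\in J,\,j\ge R}\\
(Y(h))_{l\le h<R,\,h\notin J}&0&0
\end{pmatrix}.
\end{equation}
This vanishes if there are more than $N$ rows $Y(h)$. Hence every non-zero $\Delta_l(J)$ is a determinant of size at most $M+r+N$.

For a generalized Young diagram $\lambda=(\lambda_1\ge\dots\ge\lambda_a)\in\Zb^a$, put
\[
\Delta_\lambda=\Delta_0(\lambda_a,\lambda_{a-1}+1,\dots,\lambda_1+a-1).
\]
We write $\Delta_{a,s}=\Delta_{(s^a)}$ for $a\ge0$, and $\Delta_{a,s}=0$ for $a<0$.

\begin{theorem}\label{th-cbr}
For every $\Qs$-datum, $l\in\Zb$ and $J=(j_1,\dots,j_a)$ with $a\ge1$,
\begin{equation}\label{cbr}
\det_{1\le i,k\le a}\bigl(\Delta_{l+i-1}(j_k)\bigr)=\Delta_l(J)\prod_{i=1}^{a-1}\Delta_{l+i}(\emptyset).
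\end{equation}
We have $\Delta_\lambda=0$ if $a>M$ and $\lambda_{M+1}>N-r$, or if $a>r$ and $\lambda_{a-r}<-r$. For a covariant datum, $\Delta_{a,s}$ satisfies \eqref{tau} on $\Zb^2$ and vanishes outside $\Tb(M,r|N)$.
\end{theorem}
The proof is in Appendix \ref{app-cbr}. The left side of \eqref{cbr} is the quantum Jacobi--Trudi (Bazhanov--Reshetikhin) determinant. The last assertion is the known Wronskian solution \cite{T09,GKLT,T11,KLV}, in the form that we need.

We now recall the conjecture of \cite{T09}, with the spectral parameter normalized as in \cite{T21}. Here $f^{[k]}(x)=f(xq^k)$. Let $I=(i_1,\dots,i_{m+n})$ consist of $m$ bosonic indices $b$ (grading $\epsilon_b=1$) and $n$ fermionic indices $f$ ($\epsilon_f=-1$), in any order. Let $z_i$ be distinct non-zero constants. Suppose that non-zero functions $\Qs_A$, $A\subset I$, with $\Qs_\emptyset=1$, satisfy
\begin{align}
(z_i-z_j)\Qs_A\Qs_{Aij}&=z_i\Qs_{Ai}^{[\epsilon_i]}\Qs_{Aj}^{[-\epsilon_i]}-z_j\Qs_{Ai}^{[-\epsilon_i]}\Qs_{Aj}^{[\epsilon_i]}&&(\epsilon_i=\epsilon_j),\label{QQb}\\
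(z_i-z_j)\Qs_{Ai}\Qs_{Aj}&=z_i\Qs_{A}^{[-\epsilon_i]}\Qs_{Aij}^{[\epsilon_i]}-z_j\Qs_{A}^{[\epsilon_i]}\Qs_{Aij}^{[-\epsilon_i]}&&(\epsilon_i=-\epsilon_j).\label{QQf}
\end{align}
Then
\begin{equation}\label{data}
X_b(k)=z_b^k\Qs_b^{[2k+1]},\quad Y_f(k)=z_f^{-k-1}\Qs_f^{[2k+1]},\quad Z_{bf}(k)=\frac{(z_b/z_f)^k\Qs_{bf}^{[2k]}}{z_b-z_f}
\end{equation}
is a $\Qs$-datum of type $(m,0|n)$, with $\nu=m-n$. For a Young diagram $\mu$, let $\mathcal M=\{\mu_i-i+\nu\mid i\ge1\}$, and let $t$ be the number of non-negative elements of $\mathcal M$. The Wronskian of \cite{T09} is $\Ts^I_\mu=c_I\Wc_\mu^{[\mu_1'-\mu_1-\nu]}$, where
\begin{equation}\label{Wmu}
\Wc_\mu=(-1)^{(\nu+1)t}\det\begin{pmatrix}Z(0)&(X(j))_{j\ge0,\,j\in\mathcal M}\\ ((-1)^{h+1}Y(h))_{h<0,\,h\notin\mathcal M}&0\end{pmatrix}.
\end{equation}
Here $j$ increases, $h$ decreases, and $c_I^{-1}$ is the value of $\Wc_\emptyset$ when all $\Qs$-functions are replaced by $1$.

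Put $I_k=(i_1,\dots,i_k)$, $\nu_k=\epsilon_{i_1}+\dots+\epsilon_{i_k}$ and
\[
\Xc_k=z_{i_k}\frac{\Qs_{I_{k-1}}^{[-\nu_{k-1}-2\epsilon_{i_k}]}\,\Qs_{I_k}^{[-\nu_k+2\epsilon_{i_k}]}}{\Qs_{I_{k-1}}^{[-\nu_{k-1}]}\,\Qs_{I_k}^{[-\nu_k]}}.
\]
Consider the tableaux on a skew diagram $D$ of width $w$ and height $h$. Their entries $k\in\{1,\dots,m+n\}$ increase weakly along rows and columns, with no repetition in a column if $i_k$ is bosonic, and none in a row if $i_k$ is fermionic. An entry $k$ in row $i$ and column $j$ has weight $\epsilon_{i_k}\Xc_k^{[w-h+2i-2j+\nu]}$. The tableau sum $\Fc^I_D$ is the sum over all tableaux of the product of the weights. Let $\widetilde\mu$ be $\mu$ rotated by $180$ degrees.

\begin{theorem}\label{th-conj}
Conjecture 3.5 of \cite{T09} is true: for every Young diagram $\mu$,
\begin{equation}\label{conj}
\Ts^I_\mu=\Qs_I^{[\mu_1'-\mu_1]}\,\Fc^I_{\widetilde\mu}.
\end{equation}
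\end{theorem}
The proof is in Appendix \ref{app-conj}. The second identity of that conjecture, for the barred functions, is \eqref{conj} with $q\to q^{-1}$ and the order of $I$ reversed.

\section{General solutions of the $T$-system}
In this section we assume (H), and all $\Qs$-data are covariant.

\begin{theorem}\label{th-hook}
Every solution on $\Tb(M,r|N)$ is gauge equivalent to $\Delta_{a,s}^{[-a-s]}$ for a $\Qs$-datum of type $(M,r|N)$ with $z=1$. In particular, this holds for the $(M,N)$-hook.
\end{theorem}
The proof is in Appendix \ref{app-rec}.

Let $S=S_+\cup S_-$ be the cross \eqref{cross}. Take $\Qs$-data of types $(M,r|N)$ and $(M',r|N')$ with the same $z$. Primes refer to the second datum. Put
\begin{equation}\label{halves}
T^+_{a,s}=\Delta_{a,s-d}^{[-a-s]},\qquad T^-_{a,s}=\bigl(\Delta'_{r-a,-r-s-d'}\bigr)^{[a+s]},
\end{equation}
and suppose that $T^\pm_{a,s}\neq0$ on $S_\pm$. Since $\Delta_{r,-r-d}\neq0$, for large $R$ we have
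\begin{equation}\label{split}
V_{0,R}=K^r\oplus\operatorname{span}(\pi,\beta_{N-M},\dots,\beta_{R-1}).
\end{equation}
Let $\pr$ be the projection onto $K^r$, and define
\begin{equation}\label{bkc}
b=\pr\beta_{N-M-1},\qquad \kappa=\pr\gamma_{-d},\qquad c=\Delta_{r+1,-r-d}/\Delta_{r,-r-d}.
\end{equation}
These do not depend on $R$. We say that the two data are {\em glued} if there are $h,h'\in K^\times$ such that
\begin{equation}\label{glue}
z^{d}\,\Psi(-1-d)=h\,b',\qquad z^{d'}\Psi'(-1-d')=h'\,b,
\end{equation}
and the vectors
\begin{equation}\label{nondeg}
(1,\,-\kappa,\,c)\quad\text{and}\quad(c',\,\sigma(h)\kappa',\,\sigma(hh'))
\end{equation}
of $K^{r+2}$ are linearly independent. The last condition is automatic if $d+d'>0$, because then $c=0$ or $c'=0$.

\begin{theorem}\label{th-cross}
If the two $\Qs$-data are glued, there is a gauge factor $G_{a,s}$ such that $T^+=GT^-$ on the line $a+s=0$, and
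\begin{equation}\label{solution}
T_{a,s}=\begin{cases}T^+_{a,s}&\text{for }a+s\ge0,\\ G_{a,s}T^-_{a,s}&\text{for }a+s\le0\end{cases}
\end{equation}
is a solution on $S$. Conversely, every solution on $S$ is gauge equivalent to one of the form \eqref{solution} for two glued $\Qs$-data. If $d+d'>0$, one can take $z=1$.
\end{theorem}
The proof is in Appendix \ref{app-cross}.

For $z=1$, condition \eqref{glue} has a simple meaning. By Cramer's rule, the $k$-th component of $b$ is, up to a factor independent of $k$, the function $\Delta_0(\emptyset)$ of the datum of type $(M,1|N)$ that keeps only the $k$-th rows of $\Psi$ and $\Xi$. So \eqref{glue} identifies $r$ one-index $\Qs$-functions of each system with the corresponding $\Qs$-functions of the other system that carry, in addition, all the indices of its two arms. When $X,Y,Z,X',Y',Z',h,h'$ are fixed, \eqref{QQ} and \eqref{glue} are {\em linear} difference equations for $\Psi,\Xi,\Psi',\Xi'$.

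For example, let $M=N=M'=N'=0$. Then $S$ is a rectangle of height $r$ and width $\ell=d+d'-r$, with four half-lines attached. Here $b=\Psi(-1)$ and $b'=\Psi'(-1)$, so \eqref{glue} says that $\Psi(k+r+\ell)$ is proportional to $\Psi(k)$. This is the periodicity behind Volkov's proof of Zamolodchikov's conjecture for $A_{r-1}\times A_{\ell-1}$ \cite{Vol}.

\section{Discussions}
Together with the classical case of a strip \cite{KLWZ,KLV}, Theorems \ref{th-hook} and \ref{th-cross} describe all solutions on all thin convex domains. Each is given by determinants of bounded size in finitely many $\Qs$-functions. We have not treated non-convex domains, nor solutions with an identically vanishing $T_{a,s}$ inside the domain.

Our results are algebraic. A meromorphic solution has meromorphic $\Qs$-functions, but finer analytic properties, such as polynomiality, need a separate argument in each model. We also do not know whether the solutions on a general cross are eigenvalues of transfer matrices for some family of representations.

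\appendix
\section{Classification of the domains}\label{app-dom}
We prove Proposition \ref{pr-dom}. A point of a domain $S$ cannot have both a horizontal and a vertical neighbour outside $S$. So if two diagonally adjacent points lie outside $S$, then so does their $2\times2$ block. Hence any rectangle (finite or infinite) in the complement that touches a further point of the complement can be enlarged. The complement is therefore a union of maximal rectangles, each bordered by points of $S$. By convexity none of them has a finite side, so they are quadrants or half-planes. If $S$ is thin, they cover all four diagonal directions. This leaves two half-planes, a half-plane and two quadrants, or four quadrants.

Write the quadrants of a cross as
\[
\{a>a_1,s>s_1\},\quad\{a>a_2,s<s_2\},\quad\{a<a_3,s<s_3\},\quad\{a<a_4,s>s_4\}.
\]
Since they do not touch, the four numbers
\[
M=a_1-a_4,\quad N=s_1-s_2,\quad M'=a_2-a_3,\quad N'=s_4-s_3
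\]
are non-negative, and so is $\max(a_2-a_4,s_4-s_2)$. Put $u_i=a_i+s_i$ and $v_i=a_i-s_i$. The reflection $s\to-s$ replaces $(u_1,u_2,u_3,u_4)$ by $(v_2,v_1,v_4,v_3)$.

We claim that, after a symmetry, some integer $u\in[u_3,u_1]$ lies weakly between $u_2$ and $u_4$. As $(u_1-u_3)+(v_2-v_4)=M+N+M'+N'\ge0$, we may assume $u_3\le u_1$. If there is no such $u$, we may assume $u_2,u_4>u_1$, after rotating by $180$ degrees if necessary. Then $s_4-s_1>M$ and $a_2-a_1>N$, which give $v_4<v_1<v_2$. So $u=v_1$ works after the reflection.

Exchanging $a$ and $s$ if necessary, we get $u_4\le u\le u_2$. Then $r:=a_2-a_4\ge s_4-s_2$, so $r\ge0$. Translate so that $a_4=u=0$, and put $d=u_2$, $d'=-u_4$. The half-plane $a+s\ge0$ misses the third quadrant, and meets the fourth one exactly where $a<0$. The other half-plane is similar. This gives \eqref{cross}, and the two inequalities are $u_1\ge0\ge u_3$. \qed

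\section{Proof of the determinant identities}
\subsection{Proof of Theorem \ref{th-cbr}}\label{app-cbr}
We first prove \eqref{cbr} and the relation
\begin{equation}\label{three}
\Delta_l(j,J,j')\Delta_{l+1}(J)=\Delta_l(j,J)\Delta_{l+1}(J,j')-\Delta_l(J,j')\Delta_{l+1}(j,J).
\end{equation}
Fix $L\le l$ and a large $R$. After $\Xi(k)$, $k>L$, is expressed through $\Xi(L)$ by \eqref{QQ}, both identities are polynomial in $z$. So we may take $z$ to be a generic, hence invertible, matrix.

The maps $V_{k,R}\to V_{k+1,R}$ are then onto. The pull-back of $\det$ under such a map is an alternating form of degree $\dim V_{k,R}-1$, so it equals $\det[\alpha,\cdot\,]$ for some vector $\alpha$. Lifting these vectors and adjusting their signs, we find $\alpha_L,\alpha_{L+1},\ldots\in V_{L,R}$ such that
\begin{equation}\label{univ}
\Delta_k(J)=\det[\pi,\alpha_L,\dots,\alpha_{k-1},\gamma_{j_1},\dots,\gamma_{j_a},\beta_{k+a-\nu},\dots,\beta_{R-1}]
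\end{equation}
in $V_{L,R}$, for all the $k$ and $J$ that occur. Now \eqref{three} is the three-term Pl\"ucker relation for the four vectors $\alpha_l,\gamma_j,\gamma_{j'},\beta_{l+|J|+1-\nu}$.

Identity \eqref{cbr} is of Bazin type (cf.\ \cite{Lec}): it holds for arbitrary vectors in \eqref{univ}. To see this, take generic vectors and distinct $j_k$, so that no determinant \eqref{univ} vanishes. The case $a=1$ is trivial, and $a=2$ is \eqref{three}. For $a\ge3$, the Desnanot--Jacobi identity expresses the left side of \eqref{cbr} through its minors of sizes $a-1$ and $a-2$. By \eqref{three}, the right side obeys the same recursion.

If more than $r$ elements of $J$ are less than $l$, their vectors $\gamma_j\in K^r$ are dependent. If more than $M$ elements of $J$ are at least $l+a-\nu$, take $R$ above them. Then both $\gamma_j$ and $\beta_j$ are columns of \eqref{Delta}, and the differences $X(j)\in K^M$ are dependent. This gives the two vanishing conditions.

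For a covariant datum, $\Delta_{l+1}(j_1+1,\dots,j_a+1)=\sigma\Delta_l(J)$. So \eqref{three} with $l=0$ and $(j,J,j')=(s,\dots,s+a)$ is \eqref{tau} for $a\ge1$. For $a\le0$, \eqref{tau} holds because $\Delta_{0,s}$ does not depend on $s$. \qed

\subsection{Proof of Theorem \ref{th-conj}}\label{app-conj}
We use three known results.

(a) By \cite[Theorem 3.2]{T09}, the functions $\Ts_\emptyset^A$ satisfy \eqref{QQb}--\eqref{QQf}. Relation \eqref{QQb} determines all $\Qs_A$ from $\Qs_b,\Qs_f,\Qs_{bf}$, so $\Ts^A_\emptyset=\Qs_A$.

(b) Write $\Ts^I_s=\Ts^I_{(s)}$ for $s\ge1$ and $\Ts^I_0=\Qs_I^{[1]}$. Let $I=(I',i)$. The case $a=0$ of \cite[Theorem 3.4]{T09} states that, for $s\ge1$,
\begin{align*}
\Ts^I_s\Qs_{I'}^{[2-s]}-\Qs_I^{[1-s]}\Ts_s^{I'[1]}&=z_i\Ts_{s-1}^{I[1]}\Qs_{I'}^{[-s]}&&(\epsilon_i=1),\\
\Ts_s^{I'[-1]}\Qs_I^{[1-s]}-\Qs_{I'}^{[-s]}\Ts^I_s&=z_i\Ts_{s-1}^{I'}\Qs_I^{[-1-s]}&&(\epsilon_i=-1).
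\end{align*}

(c) Write $\Fc_s=\Fc^I_s=\Fc^I_{(s)}$, with $\Fc_0=1$ and $\Fc_s=0$ for $s<0$. The Jacobi--Trudi formula for tableau sums (\cite{T97}, \cite[section 2]{T09}), applied to $\widetilde\mu$, is
\begin{equation}\label{JT}
\Fc^I_{\widetilde\mu}=\det_{1\le i,j\le\mu_1'}\Bigl(\Fc_{\mu_j-j+i}^{[\mu_1'-\mu_1+\mu_j-i-j+1]}\Bigr).
\end{equation}

{\em One row.} By (b), the ratios $H^I_s=\Ts^I_s/\Qs_I^{[1-s]}$ satisfy
\[
H^I_s=H_s^{I'[1]}+\Xc_{m+n}^{[\nu+1-s]}H_{s-1}^{I[1]}\quad\text{or}\quad H^I_s=H_s^{I'[-1]}-\Xc_{m+n}^{[\nu+1-s]}H_{s-1}^{I'},
\]
for $\epsilon_i=1$ or $-1$ respectively. The sums $\Fc^I_s$ satisfy the same recursion, as one sees from the last box of a tableau. Both equal $1$ for $s=0$, and $0$ for $I=\emptyset$, $s>0$. Hence $H^I_s=\Fc^I_s$.

{\em General $\mu$.} Use the datum \eqref{data}. Take $a\ge\max(\mu_1',\nu,1)$, $l=\nu-a$, $R=0$ and $J_\mu=(\mu_a-a+\nu,\dots,\mu_1-1+\nu)$. Let $h_1<\dots<h_g$, where $g=t-\nu$, be the negative integers outside $\mathcal M$. To pass from \eqref{Delta} to the determinant in \eqref{Wmu}, we move the $a-t$ unit columns to the end, move the rows $e_{h_k}$ above the other rows $e_j$, reverse their order, multiply them by $(-1)^{h_k+1}$, and change the signs of the first $m$ rows and of the $t$ columns $X(j)$. The exponent of the total sign is
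\[
t(a-t)+\sum_k(h_k-l-k+1)+\binom g2+\sum_k(h_k+1)+m+t\equiv m+\nu a+(\nu+1)t \pmod 2 .
\]
Therefore
\begin{equation}\label{DW}
\Delta_l(J_\mu)=(-1)^{m+\nu a}\,\Wc_\mu .
\end{equation}
Also $\Delta_\nu(\emptyset)=\pm\Wc_\emptyset\neq0$. This is clear from \eqref{Delta} if $\nu\le0$. If $\nu>0$, it holds because $Z(\nu)\equiv Z(0)$ modulo the columns $X(0),\dots,X(\nu-1)$.

Increasing $l$ and all entries of $J$ by one changes $\Delta_l(J)$ into $(\prod_b z_b/\prod_f z_f)\,\sigma\Delta_l(J)$. So all $\Delta_i(\emptyset)$ are non-zero. Since $r=0$, we have $\Delta_i(j)=0$ for $j<i$, and \eqref{cbr} for $J_\emptyset$ shows that $\Delta_i(i)\neq0$. The matrix $W_{ij}=\Delta_i(j)/\Delta_i(i)$ is thus unitriangular, and $W_{i+1,j+1}=\sigma W_{ij}$. By \eqref{cbr} and \eqref{DW},
\begin{equation}\label{ratio}
\Wc_\mu/\Wc_\emptyset=\det_{1\le i,j\le\mu_1'}\bigl(W_{\nu-i,\,\mu_j-j+\nu}\bigr).
\end{equation}
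For $\mu=(s)$, the one-row case gives $W_{\nu-1,\nu-1+s}=\Fc_s^{[s+\nu-1]}$. Hence $W_{ij}=\Fc_{j-i}^{[i+j+1-\nu]}$. Now shift \eqref{ratio} by $\mu_1'-\mu_1-\nu$. The left side becomes $\Ts^I_\mu/\Qs_I^{[\mu_1'-\mu_1]}$ by (a), and the right side becomes \eqref{JT}. \qed

\section{Reconstruction of the $\Qs$-functions}\label{app-rec}
Both theorems of section 4 rest on the following statement about half of a T-hook. We write $\Tb=\Tb(M,r|N)$.

\begin{proposition}\label{pr-half}
Let $d\ge0$ and $M+N+d\ge r$. Suppose that $\tau_{a,s}$ is given for $a+s\ge-d$, is non-zero exactly at the points of $\Tb$, and satisfies \eqref{tau} for $a+s>-d$. Then it is gauge equivalent to $\Delta_{a,s}$ for a covariant $\Qs$-datum of type $(M,r|N)$. If $d>0$, one can take $z=1$.
\end{proposition}

\begin{proof}
By the assumed inequality, the points with $0\le a\le r$ and $a+s\le1-d$ lie in $\Tb$, and the corner $(M,N-r)$ satisfies $a+s\ge-d$. Equation \eqref{tau} for $a=0$ says $\tau_{0,s+1}/\tau_{0,s}=\sigma(\tau_{0,s}/\tau_{0,s-1})$. So by (H) we may assume $\tau_{0,s}=1$.

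\medskip\noindent{\em Step 1. An infinite matrix.}
We construct a matrix $W_{ij}=\sigma^iw_{j-i}$, $i,j\in\Zb$. Let $m_{a,s}$ be its minor with rows $0,\dots,a-1$ and columns $s,\dots,s+a-1$. These minors satisfy \eqref{tau} by the Desnanot--Jacobi identity.

Put $w_k=\tau_{1,k}$ for $k\ge-d$. Define $w_{-1-d},\dots,w_{-2r-d}$ successively by requiring $m_{a,s}=\tau_{a,s}$ at the $2r$ points
\[
(1,-1-d),\ (2,-1-d),\ (2,-2-d),\ \dots,\ (r,-r-d),\ (r+1,-r-d).
\]
This is possible, since each new unknown occurs only in the lower left entry, whose cofactor is $\pm\tau_{a-1,s+1}\neq0$.

Let $C_j=(W_{ij})_{i\ge0}$. As $m_{r,-r-d}\neq0$, the column $C_{-r-1-d}$ is, on the rows $0,\dots,r-1$, a unique linear combination of $C_{-r-d},\dots,C_{-1-d}$. Define the remaining $w_k$ so that this relation holds on all rows $i\ge0$.

The semilinear map $\Theta:(v_i)_{i\ge0}\mapsto(\sigma^{-1}v_{i+1})_{i\ge0}$ sends $C_j$ to $C_{j-1}$. So $E=\operatorname{span}(C_{-r-d},\dots,C_{-1-d})$ is $\Theta$-stable and contains $C_j$ for all $j<-d$. It has dimension $r$, and its elements are determined by their first $r$ entries. In particular $m_{a,s}=0$ if $a>r$ and $s<-r-d$. Hence $m=\tau$ on the two lines $a+s=-d$ and $a+s=1-d$.

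\medskip\noindent{\em Step 2. The two quadrants.}
Below, ``$m=\tau$ at height $a$'' refers to all $s\ge-a-d$.

(A) {\em If $m=\tau$ at heights $M$ and $M+1$, there are a row $\chi$ and a column $X$ of length $M$ such that}
\begin{equation}\label{upper}
W_{ij}=\sigma^i\chi\cdot\sigma^jX\qquad\text{for } j>i-\nu,
\end{equation}
{\em and $m_{a,s}=0$ for $a>M$, $s>N-r$.}

Indeed, restrict the columns $j>N-r$ to the rows $0,\dots,M$. Any $M$ consecutive ones are independent, and any $M+1$ consecutive ones are dependent. So they all satisfy one relation $\sum_{i=0}^Mc_iW_{ij}=0$, which gives the vanishing. Here $c_0c_M\neq0$, because $\sigma m_{M,N-r}$ and $m_{M,N-r+1}$ are non-zero. By (H), there is a row $\chi$ with $\sum_ic_i\sigma^i\chi=0$ and $\det(\sigma^i\chi)_{0\le i<M}\neq0$. The sequence $(W_{i0})_{i<\nu}$ satisfies $\sum_i\sigma^k(c_i)W_{k+i,0}=0$ for $k+M<\nu$. It therefore equals $\sigma^i\chi\cdot X$ for some $X$, and \eqref{upper} follows.

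(B) {\em If $m=\tau$ at heights $r$ and $r+1$, then $C_j\in E$ for all $j<0$. Hence $m_{a,s}=0$ for $a>r$, $s<-r$.}

Indeed, let $-d\le k<0$ and suppose $C_j\in E$ for $j<k$. We have $m_{r,k-r}\neq0$ and $m_{r+1,k-r}=0$. So some $v\in C_k+E$ vanishes on the rows $0,\dots,r$. Then $\Theta v\in E$ vanishes on the first $r$ rows. Thus $\Theta v=0$, so $v=0$ and $C_k\in E$.

\medskip\noindent{\em Step 3. We have $m=\tau$ at all heights.}
This holds at heights $0$ and $1$. Suppose it holds up to height $a\ge1$, and consider a point $(a+1,s)$. By Step 1 we may assume $a-1+s\ge-d$. If $a>M$ and $s>N-r$, or if $a>r$ and $s<-r$, both sides vanish by Step 2. Otherwise $\tau_{a-1,s}\neq0$, and \eqref{tau} gives $m_{a+1,s}=\tau_{a+1,s}$.

\medskip\noindent{\em Step 4. The functions $X$ and $\Psi$.}
Put $X(k)=\sigma^kX$. The space $E$ is the direct sum of two $\Theta$-stable subspaces, on which $\Theta$ is bijective and nilpotent respectively. The first has a basis of fixed vectors by (H), and the second has a Jordan basis. So we may identify $E=K^r$ and $\Theta=z\sigma^{-1}$, where $z$ is the direct sum of a unit matrix and a nilpotent Jordan matrix. If $d>0$, the basis $C_{-r-d},\dots,C_{-1-d}$ lies in $\Theta E$, so $z=1$.

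Put $\Psi(k)=\sigma^{k+1}C_{-1}$, with $\sigma$ acting on the coordinates in $K^r$. Let $\varphi$ be the row which gives the entry $v_0$ of $v\in E$. Then
\begin{equation}\label{lower}
W_{ij}=\sigma^i\varphi\cdot z^{i-j-1}\Psi(j)\qquad\text{for }j<i .
\end{equation}
For $l\le i<R+\nu$, define a linear form $W_i$ on $V_{l,R}$ as $\sigma^i\varphi\cdot z^{i-l}$ on $K^r$, as $\sigma^i\chi$ on $K^M$, and by $e_j\mapsto W_{ij}$. By \eqref{upper} and \eqref{lower}, $W_i(\gamma_j)=W_{ij}$ for all $j\in\Zb$. The $\gamma_j$ span $V_{l,R}$, because the $C_j$, $j<0$, span $E$ and $m_{M,s}\neq0$ for large $s$. So the forms $W_i$ are compatible with the maps \eqref{trans}. Moreover
\begin{equation}\label{tri}
W_i(\beta_j)=0\quad\text{for }i<j+\nu,\qquad W_{j+\nu}(\beta_j)\neq0 .
\end{equation}
The first part is \eqref{upper}. If the second failed for one $j$, it would fail for all $j$, by applying $\sigma$. Then \eqref{upper} would hold for $j\ge i-\nu$, contradicting $m_{M+1,N-r}\neq0$.

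\medskip\noindent{\em Step 5. The functions $Y$, $Z$ and $\Xi$.}
For large $R-l$, let $\Pi_{l,R}\subset V_{l,R}$ be the common kernel of the $W_i$, $l\le i<R+\nu$. These forms are independent, since $m_{a,-r}\neq0$ for all $a\ge r$. So $\dim\Pi_{l,R}=N$.

We claim that the maps \eqref{trans} restrict to isomorphisms between these spaces. It suffices to prove injectivity. The first map has kernel $K\beta_R$, and $\beta_R\notin\Pi_{l,R+1}$ by \eqref{tri}. For the second we may take $l=0$. An element of its kernel is $v+te_0$, where $v\in E$ and $zv+t\Psi(0)=0$. By \eqref{lower}, the $i$-th entry of the sequence $v+tC_0$ is $\sigma^i\varphi\cdot z^{i-1}(zv+t\Psi(0))=0$ for $i\ge1$. If the element lies in $\Pi_{0,R}$, the entry with $i=0$ vanishes too. But $C_0\notin E$, because $m_{r+1,-r}\neq0$. So $t=0$ and $v=0$.

It follows that the families of vectors of the spaces $\Pi_{l,R}$ that are compatible with \eqref{trans} form a space of dimension $N$. Compatibility means exactly that the family has the form \eqref{pi}, with sequences $\Xi_f,Z_f,Y_f$ satisfying \eqref{QQ}. Replacing each of these sequences $F(k)$ by $\sigma F(k-1)$ is a semilinear bijection of this space. By (H) it has a basis $\pi_1,\dots,\pi_N$ of fixed vectors. This completes a covariant $\Qs$-datum.

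\medskip\noindent{\em Step 6. Comparison.}
Fix $a\ge0$ and a large $R$. By \eqref{tri}, the vectors $\pi,\beta_{a-\nu},\dots,\beta_{R-1}$ of $V_{0,R}$ are independent and are annihilated by $W_0,\dots,W_{a-1}$. By a dimension count, they form a basis of the common kernel of these $a$ forms. Hence there is $k_a\in K^\times$, independent of $J$, such that
\[
\Delta_0(J)=k_a\det(W_{ij})_{0\le i<a,\,j\in J}.
\]
By \eqref{cbr}, $k_a=k_0\prod_{i=0}^{a-1}\sigma^i(k_1/k_0)$. By (H), this is $k_0\,\sigma^ag/g$ for some $g\in K^\times$. So $\Delta_{a,s}=k_a\tau_{a,s}$ is a gauge transform of $\tau_{a,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-hook}]
Apply Proposition \ref{pr-half} with $d\ge\max(1,r)$. After a gauge transformation, $\tau=\Delta$ for $a+s\ge-d$. On the lower lines $a+s=\mathrm{const}$, both sides vanish unless $0\le a\le r$. For such $a$ we have $\tau_{a,s+2}\neq0$, so \eqref{tau} at $(a,s+1)$ determines $\tau_{a,s}$ from $\tau_{a-1,s+1}$ and the values on higher lines. Hence $\tau=\Delta$ everywhere.
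\end{proof}

\section{Proof of Theorem \ref{th-cross}}\label{app-cross}
\subsection{Linear algebra along the cut}
A {\em frame} is a space $\widehat E=E\oplus Kp_0\oplus K\bar p_0$, $\dim E=r$, with a volume form $[\,\cdots]$ and a $\sigma^{-1}$-semilinear map $\Theta:\widehat E\to E$. Put $p_k=\Theta^kp_0$ and $P_a=(p_{a-1},\dots,p_0)$, and define $\bar p_k,\bar P_a$ likewise. Put
\[
D_a=[P_{a+1},\bar P_{r+1-a}]\quad(0\le a\le r),\qquad U_a(v)=[P_a,v,\bar P_{r+1-a}]\quad(0\le a\le r+1).
\]
We require that all $D_a$ are non-zero. Then $p_1,\dots,p_r$ and $\bar p_1,\dots,\bar p_r$ are bases of $E$. So $\Theta$ is onto and $\dim\ker\Theta=2$. From the definitions,
\begin{equation}\label{values}
\begin{aligned}
&U_a(p_k)=0\quad(k<a),&&U_a(p_a)=(-1)^aD_a,\\
&U_a(\bar p_k)=0\quad(k\le r-a),&&U_a(\bar p_{r+1-a})=D_{a-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{le-frame}
{\rm(i)} There is a non-degenerate alternating form $\omega$ on $\ker\Theta$ such that
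\[
U_a(\rho)U_{a+1}(\rho')-U_{a+1}(\rho)U_a(\rho')=(-1)^{r-a}\omega(\rho,\rho')\,D_a\,\sigma D_a\qquad(0\le a\le r).
\]
{\rm(ii)} The forms $U_0,\dots,U_{r+1}$ are coordinates on $\widehat E$. In these coordinates, the frame is determined by the $D_a$ and by any one $\rho\in\ker\Theta$ with $U_1(\rho)\cdots U_r(\rho)\neq0$.
\end{lemma}
\begin{proof}
(i) Define $\omega$ by
\[
[\rho,\rho',v_1,\dots,v_r]=\omega(\rho,\rho')\,\sigma[\Theta v_1,\dots,\Theta v_r,p_0,\bar p_0].
\]
This makes sense, as both brackets give forms of top degree on $\widehat E/\ker\Theta$ and the second is non-zero. Clearly $\omega(\rho,\rho')\neq0$ exactly when $\rho,\rho'$ are independent. Put $\{v,w\}=[P_a,v,w,\bar P_{r-a}]$. Then
\begin{gather*}
\{v,\bar p_{r-a}\}=U_a(v),\qquad\{p_a,v\}=(-1)^aU_{a+1}(v),\\
\{p_a,\bar p_{r-a}\}=(-1)^aD_a,\qquad\{\rho,\rho'\}=(-1)^{r-a}\omega(\rho,\rho')\,\sigma D_a .
\end{gather*}
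The claim is the Pl\"ucker relation for $p_a,\bar p_{r-a},\rho,\rho'$.

(ii) By \eqref{values}, the matrix of the $U_a$ on the basis $p_0,\dots,p_r,\bar p_0$ is triangular and invertible. In these coordinates $p_0=(D_0,0,\dots,0)$, $\bar p_0=(0,\dots,0,D_r)$ and $E=\{U_0=U_{r+1}=0\}$.

For $1\le a\le r$, the linear form $\sigma U_a(\Theta v)$ annihilates the $r-1$ independent vectors $p_0,\dots,p_{a-2},\bar p_0,\dots,\bar p_{r-a-1}$. So do $U_{a-1},U_a,U_{a+1}$, and hence it is a combination of them. Evaluating at $p_{a-1}$ and $\bar p_{r-a}$, we find
\[
\sigma U_a(\Theta v)=-\frac{\sigma D_a}{D_{a-1}}U_{a-1}(v)+B_aU_a(v)+\frac{\sigma D_{a-1}}{D_a}U_{a+1}(v).
\]
Setting $v=\rho$ determines $B_a$, and thus $\Theta$. Finally $D_0$ determines the volume form.
\end{proof}

The {\em opposite} frame is obtained by replacing $(p_0,\bar p_0)$ by $(\bar p_0,(-1)^{r+1}p_0)$. Every frame is the opposite of another one. Reordering the vectors gives
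\begin{equation}\label{opp}
D^{\rm op}_{r-a}=D_a,\qquad U^{\rm op}_{r+1-a}=(-1)^{r+1+a}U_a .
\end{equation}

We say that a frame and a vector $\rho\in\ker\Theta$ {\em represent} a function $\tau_{a,s}$ if
\[
\tau_{a,-a}=D_a\quad(0\le a\le r),\qquad\tau_{a,1-a}=U_a(\rho)\quad(0\le a\le r+1).
\]
Multiplying $p_0$ by $g/\sigma g$ multiplies these values $\tau_{a,s}$ by $\sigma^sg/\sigma g$. Doing the same to $\bar p_0$ multiplies them by $\sigma^{a-r}g/\sigma g$. Rescaling the volume form and $\rho$ multiplies the two lines by arbitrary factors independent of $a$. Comparing with \eqref{gauge} and using (H), we see that {\em gauge transformations act on the two lines exactly as the rescalings of $p_0$, $\bar p_0$, $\rho$ and the volume form}.

\subsection{The frame of a $\Qs$-datum}
\begin{lemma}\label{le-cut}
Take a covariant $\Qs$-datum with $\Delta_{a,-a-d}\neq0$ for $0\le a\le r$, and define $b,\kappa,c$ by \eqref{bkc}. Let $E=K^r$ with $\Theta=z\sigma^{-1}$, and put
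\[
\Theta p_0=z^d\Psi(-1-d),\qquad\Theta\bar p_0=-b,\qquad\rho=p_0-\kappa+c\,\bar p_0 .
\]
Then $\Theta\rho=0$ and, for a suitable volume form, this frame and $\rho$ represent $\tau_{a,s}=\Delta_{a,s-d}$.
\end{lemma}
\begin{proof}
Extend $\Theta$ from $K^r$ to a map $V_{0,R+1}\to V_{0,R}$: apply the transition map to $V_{1,R+1}$, then apply $\sigma^{-1}$ to the coordinates and rename $e_j$ as $e_{j-1}$. It sends $\gamma_j,\beta_j,\pi_f$ to $\gamma_{j-1},\beta_{j-1},\pi_f$. By \eqref{split}, $\pr\Theta v-\Theta\pr v\in Kb$ for every $v$. By induction,
\[
\pr\beta_{N-M-1-k}\equiv\Theta^kb\pmod{b,\dots,\Theta^{k-1}b}.
\]
By \eqref{split} again, there is $\theta\in K^\times$ such that, for $0\le a\le r$ and all $s$,
\begin{equation}\label{double}
\Delta_{a,s}=\theta\det(\pr\gamma_s,\dots,\pr\gamma_{s+a-1},\Theta^{r-a-1}b,\dots,b).
\end{equation}

Write $\gamma_{-d}\equiv\kappa+c_0\beta_{N-M}$ modulo $\pi$ and the $\beta_j$ with $j>N-M$. Substituting this in $\Delta_{r+1,-r-d}$ gives $c_0=c$, since $r+1$ vectors of $K^r$ are dependent. Applying $\pr\Theta$ gives $\gamma_{-1-d}=\Theta\kappa+\sigma^{-1}(c)\,b$. As $\gamma_{-1-d}=p_1$, this says $\Theta\rho=0$.

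Normalize the volume form by $[v_1,\dots,v_r,p_0,\bar p_0]=\theta\det(v_1,\dots,v_r)$ for $v_i\in E$. For $k\ge1$ we have $p_k=\gamma_{-k-d}$ and $\bar p_k=-\Theta^{k-1}b$. So \eqref{double} gives $D_a=\Delta_{a,-a-d}$ for $0\le a\le r$, and $U_a(\rho)=U_a(-\kappa)=\Delta_{a,1-a-d}$ for $1\le a\le r$. Finally, $U_0(\rho)=D_0=\Delta_{0,1-d}$ and $U_{r+1}(\rho)=cD_r=\Delta_{r+1,-r-d}$.
\end{proof}

\subsection{Gluing}
For a function $T$ supported on $S$, put
\[
\tau_{a,s}=T_{a,s}^{[a+s]},\qquad\tau'_{a,s}=T_{r-a,-r-s}^{[a+s]}\qquad(a+s\ge0).
\]
Then $\tau'_{r-a,a-r}=\tau_{a,-a}$. Write
\[
\mathsf D_a=\tau_{a,-a},\qquad\mathsf U_a=\tau_{a,1-a},\qquad\mathsf V_a=(-1)^{r+1+a}\tau'_{r+1-a,\,a-r}.
\]
Equation \eqref{hir} at the point $(a,-a)$, shifted by one, is
\begin{equation}\label{cuteq}
\mathsf U_a\mathsf V_{a+1}-\mathsf U_{a+1}\mathsf V_a=(-1)^{r-a}\,\mathsf D_a\,\sigma\mathsf D_a\qquad(0\le a\le r).
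\end{equation}
At the other points of the line $a+s=0$ it reads $0=0$, because $S$ is a domain.

\medskip\noindent{\em Glued data give a solution.}
Let $(F,\rho)$ and $(F',\rho')$ be the frames and vectors that Lemma \ref{le-cut} attaches to the two data. They have the same $E$. Identify the two spaces $\widehat E$ by
\begin{equation}\label{ident}
p_0'=-\sigma(h')\,\bar p_0,\qquad\bar p_0'=-\sigma(h)^{-1}p_0 .
\end{equation}
Condition \eqref{glue} says that the two maps $\Theta$ then agree. The vectors \eqref{nondeg} are $\rho$ and $-\sigma(h)\rho'$, written in $Kp_0\oplus E\oplus K\bar p_0$. So $\omega(\rho,\rho')\neq0$.

Rescale $F'$ into $F^{\rm op}$, and rescale $\rho'$ so that $\omega(\rho,\rho')=1$. This is achieved by multiplying $T^-$ by a gauge factor $G$. By \eqref{opp}, the two formulae in \eqref{solution} now agree on $a+s=0$, and $\mathsf V_a=U_a(\rho')$. Lemma \ref{le-frame}(i) gives \eqref{cuteq}. Every other instance of \eqref{hir} involves only one of the two formulae, and holds by Theorem \ref{th-cbr}. The same theorem shows that $T$ vanishes outside $S$.

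\medskip\noindent{\em Every solution arises in this way.}
Let $T$ be a solution on $S$. Apply Proposition \ref{pr-half} to $\tau_{a,s+d}$ and to $\tau'_{a,s+d'}$. We get two $\Qs$-data, with twists $z$ and $z'$, such that $T$ is gauge equivalent to $T^\pm$ on the two half-planes. By Lemma \ref{le-cut}, their frames, suitably rescaled, give pairs $(F,\rho)$ and $(F',\rho')$ which represent $\tau$ and $\tau'$.

Write $F'=\widetilde F^{\rm op}$. By \eqref{opp}, $F$ and $\widetilde F$ have the same $D_a$, and $\rho'$ has the coordinates $\mathsf V_a$ in $\widetilde F$. In $F$, choose $\rho_1\in\ker\Theta$ with $\omega(\rho,\rho_1)=1$. By \eqref{cuteq} and Lemma \ref{le-frame}(i), the differences $\delta_a=\mathsf V_a-U_a(\rho_1)$ satisfy $\mathsf U_a\delta_{a+1}=\mathsf U_{a+1}\delta_a$. Since $\mathsf U_0,\dots,\mathsf U_r$ are non-zero, $\delta$ is a multiple of $\mathsf U$. Adding a multiple of $\rho$ to $\rho_1$, we may therefore assume $U_a(\rho_1)=\mathsf V_a$ for all $a$.

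As $\mathsf V_1,\dots,\mathsf V_r$ are non-zero, Lemma \ref{le-frame}(ii) gives an isomorphism of frames $\widetilde F\to F$ which sends $\rho'$ to $\rho_1$. It restricts to a matrix $g\in GL_r(K)$ with $gz'\sigma^{-1}=z\sigma^{-1}g$ as maps on $K^r$. For a covariant datum, the second relation in \eqref{QQ} is equivalent to $\Xi(0)=\Theta\,\Xi(0)+\Psi(-1)Y(-1)$. So we may replace $z',\Psi'(-1),\Xi'(0)$ by $z,g\Psi'(-1),g\Xi'(0)$. This multiplies $\Delta'_{a,s}$ by the gauge factor $\det g$, and replaces $b',\kappa'$ by $gb',g\kappa'$.

The isomorphism is now the identity on $E$. Before the rescalings it has the form \eqref{ident} for some $h,h'\in K^\times$. It commutes with $\Theta$, which is \eqref{glue}. The vectors $\rho$ and $\rho_1$ are independent, which is the condition on \eqref{nondeg}. Hence the data are glued. If $d>0$, then $z=1$ by Proposition \ref{pr-half}. If $d'>0$, then $z'=1$, and we transport the first datum by $g^{-1}$ instead. \qed

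\begin{thebibliography}{99}
\bibitem{KLWZ} I. Krichever, O. Lipan, P. Wiegmann, A. Zabrodin, Quantum integrable models and discrete classical Hirota equations, Commun. Math. Phys. 188 (1997) 267.
\bibitem{T09} Z. Tsuboi, Solutions of the $T$-system and Baxter equations for supersymmetric spin chains, Nucl. Phys. B 826 (2010) 399 [arXiv:0906.2039].
\bibitem{MV} E. M. Moens, J. Van der Jeugt, A determinantal formula for supersymmetric Schur polynomials, J. Algebraic Combin. 17 (2003) 283.
\bibitem{GKLT} N. Gromov, V. Kazakov, S. Leurent, Z. Tsuboi, Wronskian solution for AdS/CFT Y-system, JHEP 1101 (2011) 155 [arXiv:1010.2720].
\bibitem{T11} Z. Tsuboi, Wronskian solutions of the $T$, $Q$ and $Y$-systems related to infinite dimensional unitarizable modules of the general linear superalgebra $gl(M|N)$, Nucl. Phys. B 870 (2013) 92 [arXiv:1109.5524].
\bibitem{KLV} V. Kazakov, S. Leurent, D. Volin, T-system on T-hook: Grassmannian solution and twisted quantum spectral curve, arXiv:1510.02100.
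\bibitem{KSZ} V. Kazakov, A. Sorin, A. Zabrodin, Supersymmetric Bethe ansatz and Baxter equations from discrete Hirota dynamics, Nucl. Phys. B 790 (2008) 345.
\bibitem{Heg} \'A. Heged\H{u}s, Discrete Hirota dynamics for AdS/CFT, arXiv:0906.2546.
\bibitem{T97} Z. Tsuboi, J. Phys. A 30 (1997) 7975; Physica A 252 (1998) 565.
\bibitem{NNSY} J. Nakagawa, M. Noumi, M. Shirakawa, Y. Yamada, Tableau representation for Macdonald's ninth variation of Schur functions, in: Physics and Combinatorics 2000, World Scientific, 2001.
\bibitem{T21} Z. Tsuboi, Boson-Fermion correspondence, QQ-relations and Wronskian solutions of the T-system, Nucl. Phys. B 972 (2021) 115563 [arXiv:2106.08931].
\bibitem{Leu} S. Leurent, Integrable systems and AdS/CFT duality, thesis, arXiv:1206.4061.
\bibitem{GKLV14} N. Gromov, V. Kazakov, S. Leurent, D. Volin, Quantum spectral curve for arbitrary state/operator in AdS$_5$/CFT$_4$, arXiv:1405.4857.
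\bibitem{GKLV11} N. Gromov, V. Kazakov, S. Leurent, D. Volin, Solving the AdS/CFT Y-system, arXiv:1110.0562.
\bibitem{Vol} A. Yu. Volkov, On the periodicity conjecture for Y-systems, Commun. Math. Phys. 276 (2007) 509.
\bibitem{Pra} C. Praagman, Fundamental solutions for meromorphic linear difference equations in the complex plane, and related problems, J. Reine Angew. Math. 369 (1986) 101.
\bibitem{Lec} B. Leclerc, On identities satisfied by minors of a matrix, Adv. Math. 100 (1993) 101.
\end{thebibliography}
\end{document}
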